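# Exact subdiffusion and localization of light in three-dimensional subrandom arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct deterministic, hyperuniform, three-dimensional arrays of identical electric dipoles for which light transport can be determined analytically from the full dyadic Green's matrix. The arrays are crystals of dipole pairs whose lengths are modulated by subrandom sequences. At all sufficiently high densities, and without a magnetic field, we prove that the crystal has a complete band gap and that the modulation creates a band inside it with prescribed transport. For every $\nu\in(0,1)$, one array has a launch-averaged mean square displacement of exact order $t^{2\nu}$. In a second family, every mode of the band is exponentially localized and the Thouless number decays exponentially with the sample size. This family realizes every level spacing exponent $\beta\in(1,2)$, so power-law level statistics does not determine the transport exponent.

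## I. Introduction

Closely spaced dipoles exchange energy through their near fields. This channel is held responsible for the failure of uniform random clouds to localize light in three dimensions (3D) [1], unless a strong magnetic field is applied [2]. Sgrignuoli and Dal Negro [3] proposed to use geometry instead. They diagonalized the Green's matrix of Halton and Sobol arrays of up to 8000 dipoles, and found Thouless numbers below one and level spacings $P(\hat s)\sim\hat s^{-\beta}$. From the relation $\nu=(\beta-1)/3$ they inferred subdiffusion with $\nu\approx0.25$. Similar behavior was later reported in stealthy hyperuniform arrays [4].

For the diamond lattice of dipoles, computations give a complete band gap [5], mobility edges under weak disorder [6], and long-lived defect states [7]. In other 3D media, localization of light has been simulated [8] and observed [9]. The closest theorems concern random dielectrics with an assumed gap [10] and random scalar resonators [11]. We know of no proof of subdiffusion, or of localization in a deterministic array, for the dyadic Green's matrix.

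Here we prove both, in the model of Ref. [3]. There is a threshold such that, at every scattering density $\rho/k_0^3$ above it, one can build deterministic class I hyperuniform arrays with an isolated frequency band of any of the following kinds.

1. **Subdiffusion.** For any prescribed $\nu\in(0,1)$, the mean square displacement averaged over launch sites obeys $ct^{2\nu}\le\sigma^2(t)\le Ct^{2\nu}$ for all large $t$. This includes the whole subdiffusive range $\nu<1/2$.
2. **Localization.** The band has a complete set of uniformly exponentially localized modes, whose frequencies form a prescribed subrandom sequence. A sample of side $L$ has Thouless number $g\le Ce^{-cL}$.
3. **Power-law spacing without transport.** The localized band can be given any spacing exponent $\beta\in(1,2)$, while $\nu=0$.

These arrays are modulated crystals, and we make no claim about the Halton and Sobol point sets themselves. The density threshold is not evaluated. The exponent in the first result is the spatially averaged one of Ref. [12], and it arises from a power-law distribution of confinement lengths.

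The gap proof makes quantitative an idea from dipolar spin ice [13], and it uses Onsager's smearing of point sources [14]. The localization proof adapts the inverse spectral method of Craig and Pöschel [15,16]. Anomalous spreading caused by rare, weakly confined states is familiar from the random dimer model [17]. Below, $c$, $C$ and $\kappa$ are positive constants that may change from line to line.

## II. Geometrical properties of the subrandom arrays

Let $\mathbf u_1,\dots,\mathbf u_4$ be the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, $(-1,-1,1)$ divided by $\sqrt3$. Take the diamond lattice with bonds along these directions and bond length $a_d=\sqrt{3/2}$. Its cubic constant is $a=2\sqrt2$, and its primitive cell has volume $\Omega=4\sqrt2$. The bond midpoints $\mathbf x_b$ form a pyrochlore lattice. Two midpoints are at distance 1 if their bonds share a vertex, and at distance at least $\sqrt3$ otherwise.

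On each bond we place two identical isotropic dipoles, at $\mathbf x_b\pm s_b\mathbf u_b/2$. The density is $\rho=\sqrt2$, so high scattering density means small $k_0$. All pairs have the same small length $s$, except for *defects*. These occupy sites $\mathbf x_n=\mathbf x_0+aMn$ with $n\in\mathcal X\subset\mathbb Z^3$. Here $M$ is a large integer and $\mathbf x_0$ is the midpoint of a bond along $\mathbf u_1$.

**Localizing arrays.** Take $\mathcal X=\mathbb Z^3$. The defect lengths will be tuned to produce target frequencies $d_n$ that satisfy

$$|d_n-d_m|\ge\delta\,|n-m|^{-\tau}\qquad(n\ne m).\tag{1}$$

Up to an affine rescaling, one choice is the Kronecker sequence $\{2^{1/4}n_1+2^{1/2}n_2+2^{3/4}n_3\}$. It obeys (1) with $\tau=3$, because a nonzero algebraic integer has norm at least one in modulus.

Another choice is a radical inverse. Interleave the 2-adic digits of $n_1,n_2,n_3$ into one string $c_1c_2\dots$, and put

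$$\phi_\zeta(n)=\sum_{j\ge1}c_j\zeta^j,\qquad 0<\zeta<1/2.\tag{2}$$

Strings that first differ at place $j$ give values at least $\zeta^j(1-2\zeta)/(1-\zeta)$ apart. If $|n-m|_\infty<2^q$, then $j\le3q$. Hence (1) holds with $\tau=3\log_2(1/\zeta)$.

**Subdiffusive arrays.** Now all defects have the same length, and $\mathcal X$ is modulated. Put $\alpha=2-2\nu\in(0,2)$. Add the 2-adic integer $\xi=\dots010101$ to each coordinate of $n$, and number the resulting digits from zero.

A *cell of level* $\ell$ consists of the sites that share all digits of index at least $\ell$. It is a cube of side $2^\ell$. The cell is *selected* if the digits $\ell,\dots,\ell+m_\ell-1$ of its first coordinate vanish, where $m_\ell=\lceil\alpha\ell\rceil+2$. This is a van der Corput rule, since it says that the radical inverse of the cell index is below $2^{-m_\ell}$.

The *planes* of level $\ell$ are given by $n_i+\xi\equiv0\pmod{2^\ell}$. The *wall* of level $\ell$ is the set of sites within distance $\ell^2$ of these planes.

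Fix a large $\ell_*$. Let $\ell(n)$ be the highest level $\ell\ge\ell_*$ at which the cell of $n$ is selected, with $\ell(n)=\ell_*$ if there is none. It is finite because the digits of $n_i+\xi$ eventually alternate. We put $n\in\mathcal X$ exactly when $n$ lies in no wall of level $\ell\ge\ell(n)$. A selected cell is thus a crystallite from which the finer walls have been erased.

Let $\mathcal C_{\bar\ell}$ be the cell of level $\bar\ell$ containing the origin. In it, all digits of index at least $\bar\ell$ alternate. The fraction of its sites lying in selected cells of level $\ell$ is therefore at most $2^{1-m_\ell}$, and equals $2^{-m_\ell}$ when $\bar\ell\ge\ell+m_\ell$. For $D<2^{\ell-2}$, the fraction within distance $D$ of the planes of level $\ell$ is at most $6(2D+1)2^{-\ell}$. Three properties follow.

* **(G1)** At least half of $\mathcal C_{\bar\ell}$ belongs to $\mathcal X$. The fraction of sites with $\ell(n)=\ell>\ell_*$ is at most $2^{-\alpha\ell}$.
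* **(G2)** If $\ell\ge\ell(n)$, the defects in the level-$\ell$ cell of $n$ are at distance at least $\ell^2$ from all other defects. Indeed, every site $m$ of this cell has $\ell(m)\le\ell$, so the wall of level $\ell$ is empty there.
* **(G3)** For large $\ell$ and all sufficiently large $\bar\ell$, a fraction at least $c2^{-\alpha\ell}$ of the sites are centers of cubes of half-side $2^\ell/8$ contained in $\mathcal X$.

To see (G3), take the sites of selected cells that are at least $2^\ell/4$ from the faces. Their cubes avoid every wall of level $\ell'\ge\ell$ with $\ell'^2<2^\ell/16$. Cells that meet a thicker wall occupy a fraction at most $C\sum_{\ell'\ge2^{\ell/2}/4}\ell'^22^{-\ell'}$, which is negligible compared with $2^{-\alpha\ell}$.

**Hyperuniformity.** For any lengths $s_b\le1/2$, the number variance in balls of radius $R\ge1$ is $O(R^2)$, which is class I hyperuniformity [18]. Write the counting measure as $\mu_0+\mu_1$, where $\mu_0$ has weight two at each midpoint. The Fourier transform of a ball is bounded by $CR/q^2$. Parseval's identity therefore gives the claim for the periodic part $\mu_0$.

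Restrict $\mu_1$ to a cube of side $L$. For points $\mathbf y_j$ with a bounded number in each unit cube, the integral of $|\sum_jc_je^{-i\mathbf q\cdot\mathbf y_j}|^2$ over any unit cube in $\mathbf q$ is at most $C\sum_j|c_j|^2$. This follows by majorizing the cube with a nonnegative band-limited function. Thus $|\hat\mu_1|^2$ has integral at most $CL^3$ over every unit cube. With $\mathbf a_b=s_b\mathbf u_b/2$, Taylor's formula gives

$$\hat\mu_1(\mathbf q)=-\int_0^1(1-y)\sum_{b,\pm}(\mathbf q\cdot\mathbf a_b)^2e^{-i\mathbf q\cdot(\mathbf x_b\pm y\mathbf a_b)}\,dy .$$

So the same bound holds for $|\hat\mu_1|^2/q^4$ on the cube centered at the origin. Since $q^{-4}$ is integrable at infinity, Plancherel's theorem bounds the squared fluctuation of $\mu_1$, integrated over ball centers, by $CR^2L^3$. Dividing by $L^3$ proves the claim.

## III. Spectral properties of the subrandom arrays

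### A. Green's matrix of an infinite array

Multiplying the Green's matrix of Ref. [3] by $-2k_0^3/3$ gives

$$H_{ij}=-(k_0^2+\nabla\nabla)\frac{e^{ik_0r}}{r}\Big|_{\mathbf r=\mathbf r_i-\mathbf r_j},\qquad H_{jj}=-\tfrac{2i}{3}k_0^3.\tag{3}$$

The dipoles evolve by $i\dot p=Hp$. Finite arrays can only lose energy, so they have $\operatorname{Im}H\le0$. Since the kernel decays as $1/r$, we treat infinite arrays through an exact local reformulation.

Put $r_0=\sqrt3/2$ and $F(y)=3(\sin y-y\cos y)/y^3$. Let $\eta$ be the uniform probability density on the ball of radius $r_0$, divided by $F(k_0r_0)$. On pairs of electric and magnetic fields define

$$\mathcal A=\begin{pmatrix}-1&k_0^{-1}\nabla\times\\ k_0^{-1}\nabla\times&-1\end{pmatrix}.$$

This operator is self-adjoint and has no square-integrable null vector. The electric block of its outgoing inverse has kernel $(k_0^2+\nabla\nabla)e^{ik_0r}/4\pi r$. Its symbol is $-1$ on longitudinal waves and $k_0^2/(q^2-k_0^2)$ on transverse waves.

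Let $Bp=\sqrt{4\pi}\sum_jp_j\,\eta(\cdot-\mathbf r_j)$, placed in the electric component, and let $K=-B^*\mathcal A^{-1}B$. The average of a Helmholtz solution over a ball of radius $r_0$ is $F(k_0r_0)$ times its central value. Hence $K_{ij}=H_{ij}$ whenever $r_{ij}\ge2r_0$, and the imaginary parts agree at all distances. So $S=H-K$ is real, symmetric and of finite range. The matrix $H-z$ is the Schur complement of the local operator

$$\mathcal M(z)=\begin{pmatrix}S-z&B^*\\ B&\mathcal A\end{pmatrix}.\tag{4}$$

Suppose $\mathcal M(z)$ is invertible at one real $z$. The dipole block $T$ of its inverse is bounded and self-adjoint. It is injective because $\mathcal A$ is injective. Thus $H=z+T^{-1}$ is a self-adjoint operator. By the resolvent identity, its resolvent at any point is the dipole block of $\mathcal M^{-1}$ there.

This operator agrees with (3). For $p$ in its domain, the associated field is $-\lim_{\epsilon\downarrow0}(\mathcal A-i\epsilon)^{-1}Bp$. If $p$ is also absolutely summable, the limit can be taken term by term, giving

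$$(Hp)_i=\sum_jH_{ij}p_j.\tag{5}$$

Let $\omega$ be a 1-Lipschitz function, evaluated at the bond midpoint for each dipole. Conjugation by $e^{\kappa\omega}$ changes $\mathcal M$ by a bounded operator of norm $O(\kappa)$, uniformly in $s$. A Neumann series gives the Combes–Thomas bound [19]

$$\|e^{\kappa\omega}\mathcal M^{-1}e^{-\kappa\omega}\|\le2\|\mathcal M^{-1}\|\qquad\text{for }\kappa\le c\min(1,\|\mathcal M^{-1}\|^{-1}).\tag{6}$$

We now take short pairs. The real part of the coupling within a pair has the in-phase axial eigenvector $(\mathbf u_b,\mathbf u_b)/\sqrt2$, with eigenvalue

$$f(s)=-2(\cos k_0s+k_0s\sin k_0s)/s^3 .$$

The other five eigenvalues exceed $f(s)$ by at least $cs^{-3}$. Given uniformly bounded real numbers $v_b$, choose $s_b=s+O(s^4)$ so that $f(s_b)=f(s)+2v_b$. We use the shifted operator $\hat H=(H-f(s))/2$, with spectral variable $\lambda$, and rescale time accordingly.

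Apart from this coupling within pairs, $S$ and $B$ converge in norm as $s\to0$. Eliminating the five detuned components adds only $O(s^3)$. What remains is Eq. (4), up to rescaling by $\sqrt2$, for one *uniaxial* dipole $p_b\mathbf u_b$ at each midpoint with detuning $v_b$. Call this uniaxial operator $H^0+v$. Wherever its local operator has a uniformly bounded inverse, the same holds for short pairs, and

$$\|(\hat H-\lambda)^{-1}-(H^0+v-\lambda)^{-1}\|\to0\qquad(s\to0)\tag{7}$$

uniformly in $\lambda$ and $v$. The second resolvent is extended by zero on the detuned components.

### B. A complete band gap

**Proposition 1.** *For all sufficiently small $k_0$, the local operator of $H^0$ is invertible for every $\lambda\in J=[-1.94,-1.70]$.*

*Short-range part.* At $k_0=0$, the kernel $K$ is minus the Hessian of the Coulomb energy of two uniformly charged balls. For $x=r/r_0\le2$, that energy is $r_0^{-1}(6/5-x^2/2+3x^3/16-x^5/160)$. The longitudinal and transverse entries of $K$ are therefore

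$$r_0^{-3}\Big(1-\frac{9x}8+\frac{x^3}8\Big),\qquad r_0^{-3}\Big(1-\frac{9x}{16}+\frac{x^3}{32}\Big).$$

For bonds sharing a vertex, these entries contribute with weights $-2/3$ and $1/3$. The corresponding point-dipole coupling is $5/3$. All other distinct balls have disjoint interiors. Let $(Qp)_{\rm v}$ be the sum of $p_b$ over the four bonds at a vertex. Then the static short-range part is $wQ^*Q-e_0$, where

$$w=\frac{68}{81}+\frac8{9\sqrt3}=1.3527\ldots,\qquad e_0=r_0^{-3}+2w=4.2450\ldots$$

*Bloch form.* Take $p_b=p_je^{i\mathbf k\cdot\mathbf x_b}$ on the bonds along $\mathbf u_j$, with $\mathbf k$ in the Brillouin zone and $|\mathbf k|\ne0,k_0$. Let $\mathbf q$ run over the translates of $\mathbf k$ by reciprocal lattice vectors. Put $\mathbf m_{\mathbf q}=\sum_jp_j\mathbf u_je^{i(\mathbf k-\mathbf q)\cdot\mathbf x_j}$, where the $\mathbf x_j$ are the midpoints in one cell. Uniformly in $\mathbf k$,

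$$\langle p,(H^0(\mathbf k)+e_0)p\rangle=T_{\mathbf k}(p)-\frac{4\pi}\Omega\,\frac{k_0^2\,\hat\eta(\mathbf k)^2}{k^2-k_0^2}\,|\hat{\mathbf k}\times\mathbf m_{\mathbf k}|^2+O(k_0^2)|p|^2,\tag{8}$$

$$T_{\mathbf k}(p)=w|Qp|^2+\frac{4\pi}\Omega\sum_{\mathbf q}F(qr_0)^2\,|\hat{\mathbf q}\cdot\mathbf m_{\mathbf q}|^2.\tag{9}$$

The remainder is uniform because every $\mathbf q\ne\mathbf k$ is bounded away from zero and $\sum_{\mathbf q}F(qr_0)^2$ is bounded. We estimate $T_{\mathbf k}$ on two subspaces.

*Upper bound on ice states.* The space $Qp=0$ has dimension at least two. The last term of (9) is $4\pi$ times the squared norm, per cell, of the longitudinal part of the smeared polarization. Spread each dipole uniformly along its bond before smearing it. When $Qp=0$, the resulting field is divergence free, so we may subtract it. This gives

$$T_{\mathbf k}(p)\le4\pi\Big\|\sum_bp_b\mathbf u_b\chi_b\Big\|^2_{\rm cell},$$

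where $\chi_b$ is the uniform ball density at $\mathbf x_b$ minus its average over centers along the bond.

Two balls at distance $r\le2r_0$ overlap in the volume fraction $1-3r/4r_0+r^3/16r_0^3$. For $y,y'$ uniform on $[-a_d/2,a_d/2]$, the means of $|y|$, $|y|^3$, $|y-y'|$ and $|y-y'|^3$ are $a_d/4$, $a_d^3/32$, $a_d/3$ and $a_d^3/10$. Since $a_d/r_0=\sqrt2$,

$$4\pi\|\chi_b\|^2=\frac3{r_0^3}\Big(\frac{\sqrt2}8+\frac{3\sqrt2}{640}\Big)<0.8472 .$$

Parallel bonds lie in layers spaced by $4a_d/3$. Two bonds in one layer are at least $2$ apart, and bonds in nonadjacent layers are at least $5a_d/3$ apart. Both distances exceed $2r_0$. Thus at most two $\chi_b$ of any one direction are nonzero at a point. Using also $|\sum_jz_j\mathbf u_j|^2\le\frac43\sum_j|z_j|^2$, we obtain

$$T_{\mathbf k}(p)\le\tfrac83(0.8472)|p|^2\le2.26\,|p|^2\qquad\text{if }Qp=0.\tag{10}$$

*Lower bound on longitudinal states.* Put $\theta_j=a_d\,\mathbf k\cdot\mathbf u_j/2$. Then $\sum_j\theta_j=0$, and $\vartheta=|\theta|=k/\sqrt2$. The space $\mathcal W$ on which $\mathbf k\times\mathbf m_{\mathbf k}=0$ has the orthonormal basis $\mathbf e=(1,1,1,1)/2$ and $\hat\theta=\theta/\vartheta$. Write $p=p_+\mathbf e+p_-\hat\theta$. Keep only $\mathbf q=\mathbf k$ in (9), and use $F(y)\ge1-y^2/10$. With sine and cosine taken componentwise,

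$$T_{\mathbf k}(p)\ge2w\big(|p\cdot\cos\theta|^2+|p\cdot\sin\theta|^2\big)+\gamma(1-0.15\vartheta^2)^2|p_-|^2,\qquad\gamma=\frac{16\pi}{3\Omega}>2.96 .$$

Set $\mathbf y=\mathbf k/(2\sqrt2)$. The Brillouin zone is given by $|y_i|\le\pi/4$ and $\sum_i|y_i|\le3\pi/8$. In it, $|\theta_j|\le3\pi/8$ and $\vartheta^2=4|\mathbf y|^2\le5\pi^2/16$. The inequality of means bounds $|y_1y_2y_3|$ by both $(\pi/8)^3$ and $\pi\vartheta^2/96$.

We have $\sum_j\sin\theta_j=-4\sin y_1\sin y_2\sin y_3$. Differentiating this identity under a dilation of $\mathbf y$ gives $|\sum_j\theta_j\cos\theta_j|\le12|y_1y_2y_3|$. Convexity of $\cos\sqrt x$ and monotonicity of $\sin x/x$ supply two further bounds. Altogether,

$$\mathbf e\cdot\cos\theta\ge2\cos\frac\vartheta2\ge1.277,\quad|\hat\theta\cdot\cos\theta|\le\frac{\pi\vartheta}8,\quad|\mathbf e\cdot\sin\theta|\le0.1212,\quad\hat\theta\cdot\sin\theta\ge0.784\,\vartheta .$$

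Apply $|x+y|^2\ge(1-\epsilon)|x|^2-(\epsilon^{-1}-1)|y|^2$, with $\epsilon=3/8$ for the cosine term and $\epsilon=1/5$ for the sine term. The coefficients of $|p_+|^2$ and $|p_-|^2$ are then at least

$$2w\big[\tfrac58(1.277)^2-4(0.1212)^2\big]>2.59,\qquad0.63\,\vartheta^2+2.96(1-0.15\vartheta^2)^2>2.7,$$

respectively. Therefore

$$T_{\mathbf k}(p)\ge2.59\,|p|^2\qquad\text{on }\mathcal W.\tag{11}$$

*Retardation.* Note that $J+e_0$ lies strictly between $2.26$ and $2.59$. For small $k_0$ there are three cases.

* If $k>k_0$, the pole term in (8) is nonpositive and vanishes on $\mathcal W$. By (10), (11) and the min–max principle, two eigenvalues lie below $J$ and two lie above it.
* If $k<k_0$, including $k=0$, the full $\mathbf q=\mathbf k$ contribution is at least $(4\pi/\Omega)\hat\eta^2|\mathbf m_{\mathbf k}|^2$. As $k_0\to0$, its sum with $w|Qp|^2$ tends to $8w$ on $\mathbf e$ and to $\gamma$ on $\mathbf e^\perp$. All four eigenvalues therefore lie above $J$.
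* If $k=k_0$, consider a null vector of the local operator. Solvability of the field equation forces $p\in\mathcal W$. Pairing the dipole equation with $p$ and using (11) gives $p=0$. The field is then a free plane wave whose electric part is orthogonal to every $\mathbf u_j$, so it vanishes.

After elimination of the field components with $\mathbf q\ne\mathbf k$, the local operator is a finite matrix, continuous on the closed Brillouin zone. We have shown that it is injective everywhere. Compactness gives a uniformly bounded inverse. ∎

### C. The defect band

Fix such a $k_0$. Let $\mathcal R(\lambda)=(H^0-\lambda)^{-1}$, and let $\mathcal G(\lambda)$ be its diagonal entry at $\mathbf x_0$. On $J$ we have $\mathcal G'=\|\mathcal R\delta_{\mathbf x_0}\|^2>0$. Choose a small closed disk $\mathcal D$, with center $\lambda_0\in J$ and radius $\varrho$, on which $\mathcal R$ is analytic and $\mathcal G$ is injective and nonzero.

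For $e_n\in I=[\lambda_0-\varrho/2,\lambda_0+\varrho/2]$, give defect $n$ the detuning $v_n=-1/\mathcal G(e_n)$. An isolated uniaxial defect then has frequency $e_n$ and normalized mode $\varphi_n=\mathcal R(e_n)\delta_{\mathbf x_n}/\sqrt{\mathcal G'(e_n)}$. For matrices indexed by $\mathcal X$, we use the algebra norms

$$\|A\|_\mu=\sum_me^{\mu|m|}\sup_n|A_{n,n+m}|.$$

**Proposition 2.** *Given $\varepsilon>0$, let $M$ be large and $s$ small. For every $\mathcal X$ and every choice of the $e_n$, the local operator has a uniformly bounded inverse on $\partial\mathcal D$. Let $P$ be the spectral projection of $\hat H$ for $\mathcal D$. There is an isometry $W$ from $\ell^2(\mathcal X)$ onto the range of $P$, whose columns decay exponentially about the $\mathbf x_n$ with uniform constants, such that*

$$h=W^*\hat HW=\operatorname{diag}(e_n)+A,\qquad\|A\|_1\le\varepsilon.\tag{12}$$

*The entries of $A$ are real and continuous under pointwise convergence of the $e_n$.*

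*Proof.* Let $\iota$ embed the defect sites in the pyrochlore lattice. Then

$$(H^0+v-\lambda)^{-1}=\mathcal R-\mathcal R\iota\,(v^{-1}+\iota^*\mathcal R\iota)^{-1}\iota^*\mathcal R,\tag{13}$$

and the same formula inverts the local operator. On $\partial\mathcal D$, the diagonal entries $\mathcal G(\lambda)-\mathcal G(e_n)$ of the middle matrix are bounded away from zero. By (6), its off-diagonal part has norm $O(e^{-\kappa M})$. Together with (7), this proves uniform invertibility.

Let $\Phi$ have columns $\varphi_n$. Integrate (13) around $\partial\mathcal D$ and use (7). Up to errors that vanish in operator norm as $M\to\infty$ and $s\to0$,

$$P=\Phi\Phi^*,\qquad\hat HP=\Phi\operatorname{diag}(e_n)\Phi^*,\qquad\Phi^*\Phi=1 .$$

By (6), the entries of $O=\Phi^*P\Phi$ and $\Phi^*\hat HP\Phi$ are bounded by $Ce^{-\kappa M|n-m|}$, with constants independent of $M$ and $s$. These two matrices are therefore close to $1$ and $\operatorname{diag}(e_n)$ in $\|\cdot\|_1$.

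Set $W=P\Phi O^{-1/2}$. This is an isometry satisfying (12). It is onto the range of $P$, because $\|P-\Phi\Phi^*\|<1$ excludes a nonzero vector of that range annihilated by $\Phi^*$. Finally, pointwise convergence of the $e_n$ gives strong convergence of the local operators, and hence of their uniformly bounded inverses. ∎

### D. Localization and the Thouless number

**Theorem 1.** *Let $d_n\in[\lambda_0-\varrho/4,\lambda_0+\varrho/4]$ satisfy (1). For large $M$ and small $s$, the defect lengths can be chosen so that the range of $P$ has an orthonormal basis $\psi_n$, $n\in\mathbb Z^3$, with*

$$\hat H\psi_n=d_n\psi_n,\qquad|\psi_n(\mathbf r_j)|\le Ce^{-\kappa|\mathbf r_j-\mathbf x_n|}.\tag{14}$$

*Consequently, $\sup_t|(e^{-i\hat Ht}P)_{ij}|\le Ce^{-\kappa r_{ij}}$.*

*Proof.* Let $D=\operatorname{diag}(d_n)$. For real $A$ with $\|A\|_1\le\varepsilon$, Pöschel's iteration [15] yields a real diagonal $\Delta(A)$ and a matrix $U$ such that

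$$U^{-1}(D+A+\Delta)U=D,\qquad\|\Delta\|+\|U^{\pm1}-1\|_{1/2}\le C\varepsilon.\tag{15}$$

We recall the argument because we need continuity of $\Delta$.

Put $\mu_j=1/2+2^{-j-1}$, and start from $U_0=1$, $\Delta_0=0$ and $A_0=A$. Suppose that $U_j^{-1}(D+A+\Delta_j)U_j=D+A_j$ and $\|U_j^{\pm1}-1\|_{\mu_j}\le1/10$. Write $\varepsilon_j=\|A_j\|_{\mu_j}$.

A Neumann series gives a diagonal $\Delta'$, with $\|\Delta'\|\le2\varepsilon_j$, for which $A'=A_j+U_j^{-1}\Delta'U_j$ has zero diagonal. Set $Y_{nm}=A'_{nm}/(d_m-d_n)$ off the diagonal and $Y_{nn}=0$. Then

$$(D+A')(1+Y)=(1+Y)D+A'Y .$$

The next step therefore has $U_{j+1}=U_j(1+Y)$, $\Delta_{j+1}=\Delta_j+\Delta'$ and $A_{j+1}=(1+Y)^{-1}A'Y$. By (1), $\|Y\|_{\mu_{j+1}}\le C2^{\tau j}\varepsilon_j$, and so $\varepsilon_{j+1}\le C2^{\tau j}\varepsilon_j^2$. For small $\varepsilon$ this gives $\sum_j2^{\tau j}\varepsilon_j\le C\varepsilon$, which closes the induction and proves (15).

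Each step is continuous under entrywise convergence, by dominated convergence, and the iteration converges uniformly in $A$. Hence $\Delta(A)$ is entrywise continuous.

In our array, $A$ itself depends on the $e_n$. For $C\varepsilon\le\varrho/4$, the map $e\mapsto d+\Delta(A(e))$ sends the compact convex set $I^{\mathbb Z^3}$ continuously into itself. By the Schauder–Tychonoff theorem, it has a fixed point. There $h=D+\Delta+A$, so the columns of $U$ are a complete set of eigenvectors of $h$. They are orthogonal because the $d_n$ are distinct. Normalizing them and applying $W$ gives (14). The dynamical bound follows by expanding in this basis. ∎

Now keep only the $N\le CL^3$ dipoles in a cube of side $L$ centered at $\mathbf x_0$. Let $\hat H_L$ be their non-Hermitian matrix, and let $L_n$ be the depth of $\mathbf x_n$ below the surface. By (5) and (14), the restriction of $\psi_n$ satisfies

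$$\|(\hat H_L-d_n)\psi_n\|\le CL^{3/2}e^{-\kappa L_n}.$$

To turn this into an eigenvalue estimate, we use an elementary version of a bound of Davies and Simon [20]. Write $Z=(\hat H_L-d_n)^{-1}$ in an orthonormal basis in which it is triangular. Since $\operatorname{Im}Z\ge0$, the $2\times2$ principal minors of $\operatorname{Im}Z$ give $|Z_{ij}|\le2\max_l|Z_{ll}|$. Hence $\|Z\|\le6N/\operatorname{dist}(d_n,\operatorname{spec}\hat H_L)$. For large $L_n$, the sample therefore has an eigenvalue $\lambda_n$ with

$$|\lambda_n-d_n|\le CL^{9/2}e^{-\kappa L_n}.\tag{16}$$

By (1), the frequencies $d_n$ in the sample are at least $cL^{-\tau}$ apart. All defects deeper than $C\ln L$, a fraction tending to one, thus give distinct resonances. Their widths are exponentially small in their depth.

Reference [3] defines the Thouless number of a frequency bin as the harmonic mean of the widths divided by the mean spacing. Fix any bin with two of the $d_n$ in its interior. By (16), the harmonic mean is at most $CL^{15/2}e^{-\kappa L}$, and the mean spacing is at least $c/L^3$. Therefore

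$$g\le Ce^{-cL}.\tag{17}$$

### E. Level spacing statistics

Apply Theorem 1 to a rescaling of the sequence (2), and consider the modes centered in $0\le n_i<2^q$. Their rescaled frequencies are all the sums $\sum_{j\le3q}c_j\zeta^j$ with $c_j\in\{0,1\}$.

For each $j\le3q$, exactly $2^{j-1}$ consecutive pairs first differ at place $j$. Their spacings lie between $\zeta^j(1-2\zeta)/(1-\zeta)$ and $\zeta^j$. Over the range $\zeta^{3q}\ll x\ll1$, the number of spacings larger than $x$ is therefore of exact order

$$x^{-D_0},\qquad D_0=\frac{\ln2}{\ln(1/\zeta)} .$$

This is the integrated form of $P(\hat s)\sim\hat s^{-\beta}$ with $\beta=1+D_0$. By (16), it also holds for the resonances of these defects in a finite sample that contains them with a logarithmic margin.

As $\zeta$ varies, $\beta$ takes every value in $(1,2)$, including the values $1.7$ and $1.8$ fitted in Ref. [3]. Yet Theorem 1 gives $\nu=0$. The analogous separation between spectrum and transport is known for lattice Schrödinger operators [15]. Our example shows that hyperuniform dipole arrays also need not obey $\nu=(\beta-1)/3$, so their transport exponent must be derived from the dynamics.

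### F. The transport exponent

Take the set $\mathcal X$ built in Sec. II for a given $\nu$, with a common value $e_n=e$. Launch the mode of defect $n$, filtered into the band, and define

$$\Psi_n(t)=e^{-i\hat Ht}P\varphi_n,\qquad\sigma_n^2(t)=\sum_j|\mathbf r_j-\mathbf x_n|^2\,|\Psi_n(t,\mathbf r_j)|^2 .$$

Let $\sigma^2(t)$ denote either the lower or the upper limit, as $\bar\ell\to\infty$, of the average of $\sigma_n^2(t)$ over $n\in\mathcal X\cap\mathcal C_{\bar\ell}$.

**Theorem 2.** *There are $M$, $e$ and $s$ such that, for every $\nu\in(0,1)$, the corresponding array satisfies $ct^{2\nu}\le\sigma^2(t)\le Ct^{2\nu}$ for all large $t$.*

*Proof.* We have $\Psi_n(t)=Wu(t)$, where $u(t)=e^{-iht}O^{1/2}\delta_n$. Let $X$ be the lattice position measured from $n$. Exponential decay of the kernel of $W$ gives

$$\sigma_n(t)=aM\|Xu(t)\|+O(1).\tag{18}$$

*The periodic defect band is not flat.* First take $\mathcal X=\mathbb Z^3$ in the uniaxial model, with $M$ large and fixed. Then $h$ is a convolution with an analytic symbol $E$. Suppose that $E$ is constant for every $e\in I$. Its value $e+O(\varepsilon)$ is continuous in $e$, so it sweeps an interval.

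At each $\lambda$ in this interval, the convolution $v^{-1}+\iota^*\mathcal R(\lambda)\iota$ has a square-summable null vector for the corresponding $v$. Its analytic symbol must then vanish identically. By analytic continuation, $\iota^*\mathcal R(\lambda)\iota$ is a multiple of the identity for all nonreal $\lambda$.

The symbol of this operator is the average of $[(H^0(\mathbf k)-\lambda)^{-1}]_{11}$ over the $4M^3$ wave vectors that fold onto one superlattice wave vector. Expanding at large $\lambda$ shows that the corresponding average of $[H^0(\mathbf k)^2]_{11}$ is constant almost everywhere. But its terms are nonnegative, and by (8) one of them diverges as $\mathbf k$ approaches the light sphere in a direction not parallel to $\mathbf u_1$. This is a contradiction.

Fix an $e$ for which $E$ is not constant. By (7), the symbol remains nonconstant for small $s$. In Fourier variables $X$ is a derivative, so $\|Xu(t)\|\ge ct-C$. By (18), the periodic defect array has $\sigma_n(t)\ge ct-C$.

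*Lower bound.* Return to the aperiodic set $\mathcal X$, and let $n$ be one of the sites in (G3). The local operators of this array and of the periodic defect array differ only at distances at least $c2^\ell$ from $\mathbf x_n$. In both arrays,

$$\Psi_n(t)=-\frac1{2\pi i}\oint_{\partial\mathcal D}e^{-i\lambda t}(\hat H-\lambda)^{-1}\varphi_n\,d\lambda.\tag{19}$$

The resolvent identity and (6) bound the difference of the two wavepackets by $Ce^{\varrho t-c2^\ell}$, in the norm weighted by $|\mathbf r-\mathbf x_n|$. Choose the smallest $\ell$ for which this exponent is nonpositive, so that $2^\ell$ is of order $t$. Then $\sigma_n^2(t)\ge ct^2$ on a fraction at least $ct^{-\alpha}$ of the launch sites. Hence $\sigma^2(t)\ge ct^{2-\alpha}$.

*Upper bound.* By (12), the first and second commutators of $h$ with $X$ are bounded. For $t\ge1$ this gives $\|Xu(t)\|\le Ct$ and $\||X|^2u(t)\|\le Ct^2$.

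Let $\ell\ge\ell(n)$, and let $\Pi$ project onto the level-$\ell$ cell of $n$. By (G2), both $\|[h,\Pi]\|$ and $\|(1-\Pi)u(0)\|$ are at most $Ce^{-\ell^2}$. Duhamel's formula then gives $\|(1-\Pi)u(t)\|\le Cte^{-\ell^2}$. By the Cauchy–Schwarz inequality,

$$\|Xu(t)\|^2\le C4^\ell+\||X|^2u(t)\|\,\|(1-\Pi)u(t)\|\le C4^\ell+Ct^3e^{-\ell^2}.$$

Take $\ell=\max(\ell(n),\lceil\sqrt{3\ln t}\,\rceil)$. Together with the ballistic bound, this yields

$$\sigma_n^2(t)\le C\min(t^2,4^{\ell(n)})+Ce^{C\sqrt{\ln t}}.\tag{20}$$

Averaging with (G1), and using $0<\alpha<2$, we find

$$\sigma^2(t)\le C\sum_\ell2^{-\alpha\ell}\min(t^2,4^\ell)+Ce^{C\sqrt{\ln t}}\le Ct^{2-\alpha}.$$

Since $2-\alpha=2\nu$, the theorem follows. ∎

Open samples follow the same dynamics. Equations (6) and (19) give $\|e^{\kappa|\mathbf r-\mathbf x_n|}\Psi_n(t)\|\le Ce^{\varrho t}$. By (5), Duhamel's formula and $\operatorname{Im}\hat H_L\le0$, the evolution in a cube of side $L$ differs from $\Psi_n(t)$ by at most $CL^{3/2}e^{\varrho t-\kappa L_n}$. For launch sites in the bulk, this error is exponentially small up to times of order $L$.

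## IV. Conclusions

Subrandom modulation of a crystal of identical dipoles can produce subdiffusion of vector light with any prescribed exponent. It can also produce complete exponential localization of a band, with an exponentially small Thouless number. Both results hold for hyperuniform 3D arrays at all sufficiently high densities, with near fields and retardation retained and with no magnetic field. They also show that power-law level spacing does not by itself establish subdiffusion.

The subdiffusive law concerns the average over launch sites. By Eq. (20), each fixed launch eventually spreads more slowly than any power of time. It remains open to prove a subdiffusive power law for a single wavepacket, and to determine the transport exponents of the Halton and Sobol arrays.

## References

[1] S. E. Skipetrov and I. M. Sokolov, Phys. Rev. Lett. **112**, 023905 (2014); L. Bellando, A. Gero, E. Akkermans, and R. Kaiser, Phys. Rev. A **90**, 063822 (2014).

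[2] S. E. Skipetrov and I. M. Sokolov, Phys. Rev. Lett. **114**, 053902 (2015).

[3] F. Sgrignuoli and L. Dal Negro, arXiv:2003.02338.

[4] F. Sgrignuoli, S. Torquato, and L. Dal Negro, arXiv:2109.03894.

[5] M. Antezza and Y. Castin, arXiv:0904.1804.

[6] S. E. Skipetrov, arXiv:2007.10648.

[7] J. Rocha, B. A. van Tiggelen, A. Lagendijk, W. L. Vos, and S. E. Skipetrov, arXiv:2608.25541.

[8] A. Yamilov *et al.*, Nat. Phys. **19**, 1308 (2023); Y. Grynko and J. Förstner, arXiv:2605.25098.

[9] A. Goïcoechea *et al.*, arXiv:2606.04897.

[10] A. Figotin and A. Klein, Commun. Math. Phys. **184**, 411 (1997).

[11] H. Ammari, X. Fu, W. Jing, J. Qiu, and A. Uhlmann, arXiv:2611.03286.

[12] H. Schulz-Baldes and J. Bellissard, Rev. Math. Phys. **10**, 1 (1998).

[13] S. V. Isakov, R. Moessner, and S. L. Sondhi, Phys. Rev. Lett. **95**, 217201 (2005); C. Castelnovo, R. Moessner, and S. L. Sondhi, Nature **451**, 42 (2008). For computed gaps of dielectric pyrochlore crystals, see arXiv:cond-mat/0511340.

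[14] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[15] J. Pöschel, Commun. Math. Phys. **88**, 447 (1983).

[16] W. Craig, Commun. Math. Phys. **88**, 113 (1983); see also D. Damanik and Z. Gan, arXiv:1207.5881.

[17] D. H. Dunlap, H.-L. Wu, and P. W. Phillips, Phys. Rev. Lett. **65**, 88 (1990).

[18] S. Torquato and F. H. Stillinger, Phys. Rev. E **68**, 041113 (2003).

[19] J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[20] E. B. Davies and B. Simon, J. Approx. Theory **141**, 189 (2006).
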